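# Lifetime of a bistable resonant tunneling state from the many-electron dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Presilla–Sjöstrand rate equation for the charge in a biased double barrier rests on the Hartree approximation, which gives the charged state an infinite lifetime below the bistability threshold. We remove this approximation for a well of area $A$ with a charging energy and constant tunneling widths. Starting from the many-electron evolution, we prove a large deviation bound for the charge at fixed small resonance width $\Gamma$ as $A\to\infty$. A periodically measured charge obeys the rate equation for times exponentially long in $A$. The lifetime $\tau$ of the charged state has $A^{-1}\ln\tau$ between two explicit barrier integrals, both proportional to $|\delta V|^{3/2}$ at a small distance $|\delta V|$ below the threshold.

---

Presilla and Sjöstrand [1,2], building on Ref. [3], reduced transport through a biased double barrier to an equation for the sheet density $s$ of electrons in the well,
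$$\dot s=-\Gamma\,[s-f(s)].\tag{1}$$
The function $f$ measures the supply from the emitter at the resonance energy, which itself depends on $s$. Equation (1) accounts for the observed bistability [4]. It also predicts that the charged state survives for a time of order $\delta V^{-1/2}$ when the bias exceeds its threshold by $\delta V$. The derivation is formal and starts from the Hartree equation. Later rigorous work has treated Hartree steady states [5], the linear adiabatic evolution of shape resonances [6,7], and the approach to a steady state for weak Hartree interaction [8].

Below the threshold, the lifetime is limited by shot noise [9], which Hartree theory omits. Tretiakov, Gramespacher and Matveev predicted $\ln\tau\propto A|\delta V|^{3/2}$ for laterally uniform switching [10]; see also Refs. [11,12]. These works, like recent ones on dissipative many-body systems [13], start from a stochastic or Markovian description. The standard rigorous route to such a description sends $\Gamma\to0$ at fixed size [14]. The lifetime law concerns the opposite order, $A\to\infty$ at fixed $\Gamma$, where the number of tunneling events in one correlation time of the reservoirs diverges.

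Here we work in this second order and make no Hartree or Markov approximation. We obtain Eq. (1) and explicit upper and lower bounds on $\ln\tau$. To our knowledge this is the first proof of the $3/2$ law from a Hamiltonian many-electron model. We borrow the stochastic Hubbard–Stratonovich representation [15], the determinant formula for free fermions [16], and the strategy of Freidlin and Wentzell [17]. The new ingredient is a weighted one-electron identity that controls the representation on the exponential scale, whatever the earlier history.

The well has $M\le\nu A$ transverse modes $k$, spin included, each with one resonant state. Tunneling conserves $k$, so the transverse kinetic energy can be dropped. We set $\hbar=1$ and take constant widths $\Gamma_e=\rho_e\Gamma$ and $\Gamma_c=\rho_c\Gamma$ towards the emitter and the collector, with $\rho_e,\rho_c>0$ fixed and $\rho_e+\rho_c=1$. Each point of a reservoir is labeled by the time at which it reaches the barrier [18]. A one-electron state in a given mode is then $(z,b_e,b_c)\in\mathbb C\oplus L^2(\mathbb R)\oplus L^2(\mathbb R)$. During a time interval it evolves unitarily by
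$$\dot z=-(iE^0+\Gamma/2)z+\sqrt{\Gamma_e}\,b_e(t)+\sqrt{\Gamma_c}\,b_c(t),\qquad b_{e,c}(t)\mapsto b_{e,c}(t)-\sqrt{\Gamma_{e,c}}\,z(t),\tag{2}$$
with labels outside the interval untouched. The many-electron evolution is the second quantization of (2), perturbed by the bounded charging energy $\eta N^2/2A$. Here $\eta>0$ and $N\le M$ is the number operator of the well.

Initially, $N_0$ of the resonant states are occupied, the others are empty, and the collector is empty. The emitter of mode $k$ is in the gauge-invariant quasi-free state with occupation $n_k(E)\in[0,1]$, for instance a Fermi sea. We assume
$$g_A\equiv\frac1A\sum_kn_k\to g\ \text{ in }L^1(dE),\qquad \check g(t)\equiv\int g(E)e^{-iEt}\frac{dE}{2\pi}\in L^1(dt).\tag{3}$$
Thus $g$ is continuous and $0\le g\le\nu$. A square-root band edge and a zero-temperature Fermi edge are allowed, since they give $\check g=O(|t|^{-3/2})$.

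Replacing the charging energy by $\eta sN$ gives the reduced equations of Ref. [1] with constant $\Gamma$. Our $g$ is their supply function multiplied by $2\pi|\mathcal B(E)|^2/\Gamma_e$, where $\mathcal B$ is their driving term.

Divide time into steps $[t_j,t_{j+1}]$, with $t_j=jh$ and propagators $U_j$. The bias may change from step to step, so we write $E^0=E^0_j$ and
$$f_j(s)=\rho_e\,g(E^0_j+\eta s).$$
To define a switching time, we suppose that a detector measures $N$ projectively at each $t_j$, with result $N_j=As_j$. The projection onto this result is $\Pi_{N_j}$. Let $Q_j$ count the collector electrons with labels in step $j$. It commutes with all later operations, so the $N_j$ and $Q_j$ have a joint distribution. Averages over it are written $\langle\cdot\rangle$.

We say that a statement holds *in the macroscopic regime* if there is $h_0$ such that, for every $h\ge h_0$ and every fixed $\Gamma\le\Gamma_0(h)$, it holds for all sufficiently large $A$. These thresholds may depend on the constants named in the statement. A time window of duration $O(1/\Gamma)$ contains only polynomially many histories $(s_j)$ as $A\to\infty$. Sums over them will be absorbed into factors $e^{\epsilon A}$.

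All our results follow from one inequality. Define
$$H_j(s,\lambda,\mu)=f_j(s)(e^\lambda-1)+s\left[(\rho_e+\rho_ce^\mu)e^{-\lambda}-1\right].\tag{4}$$

**Proposition.** *Fix $\Phi\in C^1[0,\nu]$ and $R,\sigma,\epsilon>0$. In the macroscopic regime, for all $l<n$ with $\Gamma h(n-l)\le\sigma$, all $\mu_j\in[0,R]$ and every history $\mathbf s=(s_l,\dots,s_n)$,*
$$\Big\langle 1_{\mathbf s}\,e^{\sum_j\mu_jQ_j}\Big\rangle\le\exp A\Big\{\Phi(s_l)-\Phi(s_n)+\Gamma h\sum_{j}H_j\big(s_j,\Phi'(s_j),\mu_j\big)+\epsilon\Big\},\tag{5}$$
*where the sums run over $l\le j<n$. For $\mu_j=0$, the right side also bounds $\|\Pi_{N_n}U_{n-1}\cdots U_l\Pi_{N_l}B\Psi\|^2$. Here $\Psi$ is the purified initial state and $B=U_{l-1}P_{l-1}\cdots U_0P_0$, with arbitrary spectral projections $P_j$ of $N$.*

We first recall two facts about free fermions. On a bounded interval of labels the covariance $\gamma_k$ of the emitter is trace class, so we can work in Fock space, one particle-number sector at a time. Let $\Lambda(S)$ act as $S$ on every electron. The first fact is that $\Lambda$ is multiplicative and preserves the order of positive operators. The second is that, for bounded $D\ge0$ and a gauge-invariant quasi-free state with covariances $\gamma_k$ [16],
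$$(\Psi,\Lambda(D)\Psi)=\prod_k\det[1+\gamma_k(D-1)]\le\exp\sum_k{\rm tr}\,\gamma_k(D-1).\tag{6}$$
The inequality is $1+x\le e^x$, applied to the eigenvalues $x\ge-1$ of $\gamma_k^{1/2}(D-1)\gamma_k^{1/2}$.

To count collected electrons, let $U_j^\mu$ be obtained by replacing $\sqrt{\Gamma_c}$ with $e^{\mu/2}\sqrt{\Gamma_c}$ in (2), leaving $\Gamma$ unchanged. This is the unitary evolution with collector width $e^\mu\Gamma_c$, perturbed by a gain proportional to $N$. A vector $\chi(t)$ evolving under it satisfies
$$\frac d{dt}\|\chi\|^2=c_\mu(\chi,N\chi),\qquad c_\mu=(e^\mu-1)\Gamma_c.\tag{7}$$
On vectors with no collector electron in step $j$ we have $U_j^\mu=e^{\mu Q_j/2}U_j$. For free electrons this follows from (2), and Trotter's formula extends it to the interacting case.

We therefore have to estimate $\sum_B\|\mathcal KB\Psi\|^2$, where
$$\mathcal K=\Pi_{N_n}U^{\mu_{n-1}}_{n-1}\Pi_{N_{n-1}}\cdots U_l^{\mu_l}\Pi_{N_l}.$$
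For now, $\{B\}$ is any finite family of number-conserving operators acting on the well and on labels before $t_l$, with $\sum B^*B\le1$. The window has duration $O(1/\Gamma)$. Fix $K\ge1$ and numbers $|\lambda_j|\le R$. Constants $C$ and $O(\cdot)$ are independent of $\Gamma$, $A$, the history and the position of the window. Constants $C_R$ are also independent of $h$, $K$ and the length of the window.

The first task is to remove the interaction. On step $j$, the charging energy equals $\eta s_jN+\eta(N-N_j)^2/2A$ up to a constant. The linear term moves the level to $E_j=E_j^0+\eta s_j$. For the quadratic term we use Trotter's formula with $m$ substeps, together with
$$e^{-i\eta h(N-N_j)^2/2Am}=\mathbb E\,e^{\xi(N-N_j)},\qquad \xi=e^{-i\pi/4}(\eta h/Am)^{1/2}\zeta,$$
where the $\zeta$ are independent standard Gaussians. The product formula converges strongly, and all estimates below are uniform in $m$.

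Let $\psi_j(t)$ be minus the sum of the $\xi$ applied after time $t$ in step $j$. Substitute $z=e^{\psi_j}y$. Up to a phase, the Trotter approximation to $U_j^{\mu_j}\Pi_{N_j}$ becomes $\mathbb E\,\Lambda(u_j)\Pi_{N_j}$. For incoming amplitudes $b_e=b$ and $b_c=0$, the map $u_j$ is
$$\begin{gathered}\dot y=-(iE_j+\Gamma/2)y+\sqrt{\Gamma_e}\,e^{-\psi_j}b,\\ b_e^{\rm out}=b-\sqrt{\Gamma_e}\,e^{\psi_j}y,\qquad b_c^{\rm out}=-e^{\mu_j/2}\sqrt{\Gamma_c}\,e^{\psi_j}y.\end{gathered}\tag{8}$$
The quantity $\|\psi_j\|=\sup_t|\psi_j(t)|$ is the maximum of a Gaussian random walk of total variance $\eta h/A$. Lévy's inequality gives, for $L,x>0$,
$$\mathbb P(\|\psi_j\|>L)\le4e^{-AL^2/2\eta h},\qquad\mathbb E\,e^{x\|\psi_j\|}\le4e^{x^2\eta h/2A}.\tag{9}$$

Large values of $\psi_j$ can be discarded. Each $\xi$ is independent of the vector on which it acts, and $\mathbb E|e^{\xi d}|^2\le e^{\eta hM^2/Am}$ for real $|d|\le M$. Together with (7), this gives
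$$\mathbb E\|\Lambda(u_j)\Pi_{N_j}\chi\|^2\le e^{(e^R\nu+\eta\nu^2)hA}\|\chi\|^2\qquad(\Gamma\le1).$$
By Cauchy–Schwarz and (9), the event $\|\psi_j\|>L$ contributes at most $2e^{CA-AL^2/4\eta h}$ to the norm of a step. By (7), the product of the norms of all steps is at most $e^{CA}$. Hence there is $L$, independent of $\Gamma$, such that restricting to $\max_j\|\psi_j\|\le L$ changes the approximation to $\mathcal K$ by at most $e^{-KA}$ in norm. We write $\mathbb E'$ for the restricted average.

The second task is to estimate the free evolution. On step $j$, define $w(t)>0$ and $\kappa_j$ by
$$\dot w=\Gamma w-(\Gamma_e+e^{\mu_j}\Gamma_c)e^{2{\rm Re}\,\psi_j},\qquad w(t_{j+1})=e^{\lambda_j},\qquad w(t_j)=e^{\kappa_j}.$$
Then $w=e^{\lambda_j}+O(\Gamma)$ and
$$\kappa_j=\lambda_j+\Gamma h\left[(\rho_e+\rho_ce^{\mu_j})e^{-\lambda_j}-1\right]+O(\Gamma h\|\psi_j\|+\Gamma^2).\tag{10}$$
Between $\Pi_{N_{j+1}}$ and $\Pi_{N_j}$, we may replace $\Lambda(u_j)$ by
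$$e^{(\kappa_jN_j-\lambda_jN_{j+1})/2}\;e^{\lambda_jN/2}\Lambda(u_j)e^{-\kappa_jN/2}.$$
Next write each projection as $\Pi_{N_j}=\int_0^{2\pi}e^{i\vartheta_j(N-N_j)}d\vartheta_j/2\pi$. Apart from the scalar factors, the whole history is now an average of free operators $\Lambda(S)$.

Under $S$, the amplitude $Y=w^{1/2}y$ changes only by the phases $e^{i\vartheta_j}$ between steps. Put
$$\alpha=w^{1/2}e^{-\psi_j},\qquad a=\alpha-1/\bar\alpha,\qquad r=(\Gamma_e+e^{\mu_j}\Gamma_c)/|\alpha|^2.$$
Equation (8) and the choice of $w$ give, within each step,
$$\begin{gathered}\dot Y=-(iE_j+r/2)Y+\sqrt{\Gamma_e}\,\alpha b,\\ \frac d{dt}|Y|^2+|b_e^{\rm out}|^2+|b_c^{\rm out}|^2=|b|^2+2\sqrt{\Gamma_e}\,{\rm Re}(a\bar Yb).\end{gathered}\tag{11}$$
The weight was chosen so that no term in $|Y|^2$ remains on the right of the second line.

Let $G(t,t')$ be the homogeneous propagator of $Y$, phases included. Then $|G|=\exp(-\frac12\int_{t'}^tr)\le1$. Integrating (11) over the window, from the initial value $Y_0$, we find
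$$\|S(Y_0,b,0)\|^2=|Y_0|^2+2{\rm Re}\,[\bar Y_0(v,b)]+(b,Db).\tag{12}$$
Here $|v(t)|=\sqrt{\Gamma_e}\,|a(t)G(t,t_l)|$, the operator $D$ is nonnegative, and
$$\mathcal T\equiv\frac1A\sum_k{\rm tr}\,\gamma_k(D-1)=2\Gamma_e\,{\rm Re}\iint_{t'<t}a(t)\,\overline{G(t,t')\alpha(t')}\;\check g_A(t-t')\,dt'dt.\tag{13}$$

The form (12) is at most $(1+\|v\|)|Y_0|^2+(b,D'b)$, where $D'=D+|v)(v|/\|v\|$, or $D'=D$ if $v=0$. The vectors $B\Psi$ contain no collector electrons in the window, and the positive operator $\Lambda(D')$ commutes with every $B$. Using (6) and $\gamma_k\le1$, we obtain
$$\sum_B\|\Lambda(S)B\Psi\|^2\le e^{M\|v\|}(\Psi,\Lambda(D')\Psi)\le e^{A(\mathcal T+2\nu\|v\|)}.$$
Minkowski's inequality now yields
$$\Big(\sum_B\|\mathcal KB\Psi\|^2\Big)^{1/2}\le e^{-KA}+\sup_m\mathbb E'\sup_\vartheta\exp\frac A2\Big\{\sum_j(\kappa_js_j-\lambda_js_{j+1})+\mathcal T+2\nu\|v\|\Big\}.\tag{14}$$
If $l=0$ and $B=1$, the term $2\nu\|v\|$ can be omitted. In that case (6) applies directly to (12), and the cross term has zero trace against the block-diagonal initial covariance.

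One consequence of (14) will be needed later. Consider a single step, possibly stopped early, with propagator $U^\mu$. Then $\kappa_j-\lambda_j$, $\mathcal T$ and $\|v\|^2$ are all $O(\Gamma)$. Given $\beta'>0$, choose $\lambda_j=-(K+1)/\beta'$ and sum over the final value of $N$. For small $\Gamma$ and large $A$ we get
$$\sum_B\big\|1_{N\le N_j-\beta'A}\,U^{\mu}\,\Pi_{N_j}B\Psi\big\|^2\le e^{-KA}.\tag{15}$$

The third task is to evaluate (14) on the window of the Proposition. We prepend idle steps, on which $\lambda_j=\mu_j=0$. Their total duration lies between $\sigma_0/\Gamma$ and $\sigma_0/\Gamma+h$, unless time $0$ is reached first. Expanding the earlier measurements or projections on these steps in terms of the $\Pi_N$ costs only a polynomial factor.

Let a superscript $0$ denote values at $\psi=0$, and put $\Xi=\Gamma h\sum_j\|\psi_j\|$. On step $j$ we have $|\alpha-\alpha^0|+|a-a^0|\le C\|\psi_j\|$ and $|r-r^0|\le C\Gamma\|\psi_j\|$. Hence $|G-G^0|\le C\Xi$. At fixed $\Gamma$, replacing $\check g_A$ by $\check g$ in (13) costs $o(1)$ as $A\to\infty$. Since $\check g\in L^1$,
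$$\mathcal T\le\mathcal T^0+C\Xi+o(1),\qquad\|v\|^2\le\|v^0\|^2+C\Xi,$$
where $\mathcal T^0$ is computed with $\check g$.

On idle steps, $a^0=0$ and $r^0=\Gamma$. Unless the extended window starts at time $0$, where $v$ is not needed, this gives $\|v^0\|^2\le C_R\sigma e^{-\sigma_0}$. We fix $\sigma_0$ so that $2\nu\|v\|\le\epsilon+C\Xi$.

For $t,t'$ in the same step, $a^0(t)\overline{G^0(t,t')\alpha^0(t')}$ differs from $(e^{\lambda_j}-1)e^{iE_j(t-t')}$ by at most $C_R\Gamma h$. For $t,t'$ in different steps, it is bounded by $C_R$. Moreover, $2{\rm Re}\int_0^\infty e^{iE_jt}\check g(t)\,dt=g(E_j)$. Therefore
$$\Big|\mathcal T^0-\Gamma h\sum_jf_j(s_j)(e^{\lambda_j}-1)\Big|\le C_R(\sigma+\sigma_0+1)\Big[\Gamma h+\frac1h\int_0^h\!du\int_u^\infty|\check g(t)|\,dt\Big].$$
The right side is below $\epsilon$ for large $h$ and then small $\Gamma$.

It remains to average over $\psi$. There are $O(1/\Gamma)$ steps, and by (9) each contributes at most $4e^{C\Gamma^2A}$ to $\mathbb E\,e^{CA\Xi}$. This average is therefore at most $e^{\epsilon A}$ for small $\Gamma$ and large $A$. Inserting these estimates and (10) in (14), and renaming $\epsilon$, we obtain
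$$\sum_B\|\mathcal KB\Psi\|^2\le e^{-KA}+\exp A\Big\{\epsilon-\sum_j\big[\lambda_j(s_{j+1}-s_j)-\Gamma h\,H_j(s_j,\lambda_j,\mu_j)\big]\Big\}\tag{16}$$
for both kinds of past considered in the Proposition.

Finally, the $\lambda_j$ may depend on the whole history. Enlarge $R$ to exceed $\|\Phi'\|_\infty+1$. With $d_j=s_{j+1}-s_j$ and a small $\epsilon_1>0$, take
$$\lambda_j=\frac{\Phi(s_{j+1})-\Phi(s_j)}{d_j}+\epsilon_1\,{\rm sgn}\,d_j,$$
and $\lambda_j=\Phi'(s_j)$ if $d_j=0$. Then
$$\sum_j\lambda_jd_j=\Phi(s_n)-\Phi(s_l)+\epsilon_1\sum_j|d_j|.$$
Uniform continuity of $\Phi'$ gives $|\lambda_j-\Phi'(s_j)|\le2\epsilon_1+C|d_j|$. Replacing $\lambda_j$ by $\Phi'(s_j)$ in $H_j$ thus costs $C_R\sigma\epsilon_1+C\Gamma\sum|d_j|$, and the last term is absorbed by $\epsilon_1\sum|d_j|$ for small $\Gamma$. The exponent in (5) is bounded below by a constant depending only on $\Phi$, $R$, $\sigma$ and $\nu$, so the term $e^{-KA}$ is negligible for large $K$. This proves the Proposition. ∎

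We can now derive the rate equation, for an arbitrary time dependence of the bias.

**Theorem 1.** *Fix $\epsilon,\sigma>0$, and put $\beta=\min(1,\epsilon/4\nu\sigma)$ and $c_0=\beta\epsilon/8$. In the macroscopic regime, with probability at least $1-e^{-c_0A}$,*
$$\Big|s_n-s_l+\Gamma h\sum_{j=l}^{n-1}[s_j-f_j(s_j)]\Big|\le\epsilon\tag{17}$$
*holds simultaneously for all $l<n\le e^{c_0A}$ with $\Gamma h(n-l)\le\sigma$.*

For the proof, use (5) with $\Phi(s)=\pm\beta s$, $\mu_j=0$ and tolerance $c_0$. Since $H_j(s,\pm\beta,0)\le\pm\beta(f_j-s)+2\nu\beta^2$, a history that violates (17) has exponent at most
$$-\beta\epsilon+2\nu\sigma\beta^2+c_0\le-3c_0.$$
Summing over histories and windows gives the claim. ∎

We next fix the bias inside the bistable region and study the decay of the charged state. Let $0<\underline s\le s_u<s_*<\nu$. Assume $f(s)>s$ on $(s_u,s_*)$ and $f(s)\le s$ elsewhere in $[\underline s,\nu]$. In Ref. [1], $s_*$ is the charged steady state, $s_u$ is the unstable one, and $\underline s$ may be arbitrarily close to the empty state. Let $N_0/A\to s_*$, and let $\tau$ be the first $t_j$ with $s_j\le\underline s$. Define
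$$\Delta_-=\int_{s_u}^{s_*}\ln\frac{f(s)}s\,ds,\qquad\Delta_+=\frac{2\Gamma}{\Gamma_c}\int_{s_u}^{s_*}\Big[\frac{f(s)}s-1\Big]ds.\tag{18}$$
The first integral is the familiar barrier of a classical birth–death process with rates $f(s)$ and $s$.

**Theorem 2.** *Fix $\epsilon>0$. In the macroscopic regime, with probability at least $1-2/A$,*
$$e^{A(\Delta_--\epsilon)}\le\tau\le e^{A(\Delta_++\epsilon)}.\tag{19}$$
*If no detector is present, the probability of finding $N\le As_u$ at time $t_n$ is at most $n^2e^{-A(\Delta_--\epsilon)}$, for every $n$.*

For the lower bound, fix a small $\delta>0$ and put $J=[s_u+\delta,s_*-\delta]$. Choose a nonincreasing $\Phi\in C^1$ with $\Phi'=(1-\delta)\ln(s/f)$ on $J$. Because
$$H(s,\lambda,0)=(e^\lambda-1)(f-se^{-\lambda}),$$
we have $H(s,\Phi',0)\le-c_\delta<0$ on $J$. The difference $\Delta_\delta=\Phi(s_u+\delta)-\Phi(s_*-\delta)$ tends to $\Delta_-$ as $\delta\to0$.

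Suppose that $n$ is the first index with $s_n\le s_u+\delta$. Let $l<n$ be the last index with $s_l\ge s_*-\delta$. Use (5) with $\mu_j=0$ and a small tolerance $\epsilon'$. There are two cases.

- If $\Gamma h(n-l)\le\sigma$, the exponent on this window is at most $-\Delta_\delta+\epsilon'+O(\Gamma)$.
- Otherwise, the $\lfloor\sigma/\Gamma h\rfloor$ readings before $t_n$ lie in $J$. The exponent on that window is at most $\Phi(0)-\Phi(\nu)-c_\delta(\sigma-\Gamma h)+\epsilon'$, which is below $-\Delta_\delta$ for large $\sigma$.

A first crossing at any given $n$ therefore has probability at most $e^{-A(\Delta_--\epsilon/2)}$. Summing over $n$ proves the lower bound in (19).

Without the detector, let $P$ project onto $N>A(s_u+\delta)$. The state at time $t_n$ is the sum of a vector in the range of $P$ and $n$ unitarily propagated vectors $(1-P)U_{i-1}P\cdots U_0P\Psi$, with $1\le i\le n$. In each of these, expand the last $\lfloor\sigma/\Gamma h\rfloor+1$ projections in terms of the $\Pi_N$. The two cases above and the second part of the Proposition bound its squared norm by $e^{-A(\Delta_--\epsilon)}$. The triangle inequality gives the last claim of the theorem.

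For the upper bound, we show that a burst of collector current empties the well with sufficient probability. Put $F=f-s$ and $F_+=\max(F,0)$. On $[\underline s,\nu]$ define $\mu(s)$ and a new function $\Phi$ by
$$\rho_cs\,(e^{\mu}-1)=2F_++\delta,\qquad\Phi'=\frac{2(F_++\delta)}{\rho_cs},$$
and keep $\Phi'$ constant below $\underline s$. Then $\Delta'\equiv\Phi(\nu)-\Phi(0)=\Delta_++O(\delta)$. Fix $\sigma$ with $\delta^2(\sigma-1)/\nu>\Delta'+2\delta$, and take $R=2\max\mu$.

Let $\mathcal P$ be the event $\tau>t_l$, and consider the next $\lfloor\sigma/\Gamma h\rfloor$ steps. With $\mu_j=\mu(s_j)$, set
$$X=\sum_j\big(\mu_jQ_j-c_{\mu_j}hN_j\big),$$
where the sum starts at $l$ and stops at the switching time or at the end of the window, whichever comes first.

For $\theta\in\{0,1\}$ and a small $\beta\in(0,1)$, apply (5) with $\beta\Phi$ and $(1+\theta\beta)\mu_j$. For each stopped history this gives
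$$\big\langle1_{\mathbf s}\,e^{(1+\theta\beta)X}\big\rangle\le\exp A\Big\{\beta\Delta'+\Gamma h\sum_j\mathcal R(s_j)+\epsilon'\Big\},$$
where $\mathcal R=H(s,\beta\Phi',(1+\theta\beta)\mu)-(1+\theta\beta)\rho_cs(e^\mu-1)$. The function $\mathcal R$ vanishes at $\beta=0$. Using $\mu e^\mu-e^\mu+1\le(e^\mu-1)^2/2$, its derivative there satisfies
$$-\Phi'\,(|F|+\delta)+\theta\rho_cs\,(\mu e^\mu-e^\mu+1)\le\frac{(2F_++\delta)^2-(2F_++2\delta)^2}{2\rho_cs}\le-\frac{3\delta^2}{2\nu}.$$
We can therefore fix $\beta$ so that $\mathcal R\le-\beta\delta^2/\nu$ on $[\underline s,\nu]$, and take $\epsilon'=\beta\delta/2$. The case $\theta=0$, and the case $\theta=1$ with Chebyshev's inequality, then give respectively
$$\big\langle1_{\mathcal P}\,1_{\text{no switch}}\,e^X\big\rangle\le e^{-\beta\delta A},\qquad\big\langle1_{\mathcal P}\,1_{X>A(\Delta'+2\delta)}\,e^X\big\rangle\le e^{-\beta\delta A}.\tag{20}$$

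We also need a lower bound on $\langle1_{\mathcal P}e^X\rangle$, and here the exact identity (7) is essential. Let $Z_j$ be this average with $X$ stopped no later than $t_j$, so that $Z_l={\rm Prob}(\mathcal P)$.

A sequence of readings that has not switched by $t_j$ contributes $\|\chi\|^2$ to $Z_j$. The vector $\chi$ is its history vector, with $U_i$ replaced by $e^{-c_{\mu_i}hN_i/2}U_i^{\mu_i}$ for $l\le i<j$. Its contribution to $Z_{j+1}$ is $\|\chi(h)\|^2$, where
$$\chi(t)=e^{-c_{\mu_j}tN_j/2}\,U^{\mu_j}(t_j+t,t_j)\,\chi.$$
By (7), for any $\beta'>0$,
$$\frac d{dt}\|\chi\|^2=c_{\mu_j}(\chi,(N-N_j)\chi)\ge-e^R\Gamma\Big[\beta'A\|\chi\|^2+M\|1_{N\le N_j-\beta'A}\,\chi\|^2\Big].$$
The operators that produce the vectors $\chi$ satisfy $\sum B^*B\le e^{e^R\nu\sigma A}$. By (15) with large $K$, the last terms therefore sum to at most $e^{-2A}$. Histories that have already switched contribute equally to $Z_j$ and $Z_{j+1}$. Thus
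$$Z_{j+1}\ge e^{-e^R\Gamma h\beta'A}Z_j-he^{-2A}.$$
Choosing $e^R\sigma\beta'=\beta\delta/2$ and iterating, we find
$$\langle1_{\mathcal P}e^X\rangle\ge e^{-\beta\delta A/2}\,{\rm Prob}(\mathcal P)-e^{-\beta\delta A}.\tag{21}$$

Subtract the two bounds (20) from (21). On the remaining event a switch occurs in the window and $e^X\le e^{A(\Delta'+2\delta)}$. As long as ${\rm Prob}(\mathcal P)\ge1/A$, it follows that
$${\rm Prob}(\text{switch in the window}\mid\mathcal P)\ge e^{-A(\Delta'+3\delta)}.$$
This holds uniformly in $l$. After $e^{A(\Delta'+4\delta)}$ windows, the survival probability is therefore at most $1/A$. Taking $\delta$ small completes the proof. ∎

The two theorems describe both sides of the threshold. Suppose, as in Ref. [1], that it is a nondegenerate fold at density $s_{\rm th}$:
$$f(s)-s=-p\,\delta V-q(s-s_{\rm th})^2+o\big(|\delta V|+(s-s_{\rm th})^2\big),\qquad p,q>0.$$

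For $\delta V>0$, start at $s_{\rm th}$ and suppose that $f(s)<s$ for all $s>0$. As $\epsilon\to0$, the histories obeying (17) converge to the solution of (1). This follows from compactness and from uniqueness for a scalar equation with nonvanishing right side. Hence $\Gamma\tau$ approximates
$$\int_{\underline s}^{s_{\rm th}}\frac{ds}{s-f(s)}\sim\frac{\pi}{2\sqrt{pq\,\delta V}}\qquad(\delta V\to0^+).$$
This is the law of Ref. [1], now obtained from the many-electron dynamics.

For $\delta V<0$, where Ref. [1] gives $\tau=\infty$, the integrals (18) satisfy
$$\Delta_-\sim\frac{4\,(p|\delta V|)^{3/2}}{3s_{\rm th}\sqrt q},\qquad\Delta_+\sim\frac{2\Gamma}{\Gamma_c}\,\Delta_-\qquad(\delta V\to0^-).\tag{22}$$
So $\ln\tau$ is bounded above and below by explicit multiples of $A|\delta V|^{3/2}$, with the macroscopic regime taken at each fixed $\delta V$. When $\Gamma_c\simeq\Gamma$, as for the structure analyzed in Ref. [1], the two bounds differ by a factor close to two.

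We have not determined the exact exponent. The lower bound neglects the Pauli suppression of noise, through (6), and the upper bound uses only the noise of the collector. The model also omits the dependence of $\Gamma$ on $s$, and its uniform charging energy excludes switching by lateral nucleation [11]. Including these effects remains open.

---

[1] C. Presilla and J. Sjöstrand, Phys. Rev. B **55**, 9310 (1997); cond-mat/9602047.

[2] C. Presilla and J. Sjöstrand, J. Math. Phys. **37**, 4816 (1996).

[3] G. Jona-Lasinio, C. Presilla, and J. Sjöstrand, Ann. Phys. (N.Y.) **240**, 1 (1995).

[4] V. J. Goldman, D. C. Tsui, and J. E. Cunningham, Phys. Rev. Lett. **58**, 1256 (1987).

[5] V. Bonnaillie-Noël, F. Nier, and Y. Patel, Ann. Inst. H. Poincaré C **25**, 937 (2008).

[6] A. Faraj, A. Mantile, and F. Nier, arXiv:1001.3665.

[7] M. Hitrik, A. Mantile, and J. Sjöstrand, arXiv:1711.07583.

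[8] H. D. Cornean and G. Marcelli, arXiv:2309.01564.

[9] Ya. M. Blanter and M. Büttiker, Phys. Rev. B **59**, 10217 (1999).

[10] O. A. Tretiakov, T. Gramespacher, and K. A. Matveev, Phys. Rev. B **67**, 073303 (2003); cond-mat/0209479.

[11] O. A. Tretiakov and K. A. Matveev, Phys. Rev. B **71**, 165326 (2005).

[12] A. N. Jordan and E. V. Sukhorukov, Phys. Rev. Lett. **93**, 260604 (2004).

[13] Y.-X. Xiang, W. Li, Z. Bai, and Y.-Q. Ma, arXiv:2505.05202; D. D. Noachtar and A. A. Clerk, arXiv:2606.07736.

[14] E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).

[15] I. Carusotto, Y. Castin, and J. Dalibard, Phys. Rev. A **63**, 023606 (2001); O. Juillet, Ph. Chomaz, D. Lacroix, and F. Gulminelli, nucl-th/0104085.

[16] I. Klich, in *Quantum Noise in Mesoscopic Physics*, edited by Yu. V. Nazarov (Kluwer, Dordrecht, 2003).

[17] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed. (Springer, Berlin, 2012).

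[18] C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).
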